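\documentclass[12pt,reqno]{amsproc}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}

\begin{document}

\title[Hochschild cohomology and Property $\Gamma$]{A short proof of the vanishing of Hochschild cohomology for von Neumann algebras with Property $\Gamma$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Qian and Shen that $H^k(\M,\M)=0$ for all $k\ge2$ when $\M$ is a type II$_1$ von Neumann algebra with separable predual and Property $\Gamma$. On a suitable dense subalgebra, approximate commutation becomes exact, and a matrix identity shows that multimodular cocycles are completely bounded. A primitive is then obtained from the invariant mean on the weakly almost periodic functions of the unitary group.
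\end{abstract}

\maketitle

\section{Introduction}

The continuous Hochschild cohomology groups $H^k(\M,\M)$ of a von Neumann algebra $\M$ go back to Johnson, Kadison and Ringrose (see \cite{JKR} and the book \cite{SS}). The Kadison--Ringrose conjecture asserts that they vanish for all $k\ge1$. Degree one is the derivation theorem of Kadison and Sakai. In degrees $k\ge2$, vanishing has been proved for the following classes, among others.
\begin{enumerate}
\item[(i)] Hyperfinite algebras (\cite{JKR}).
\item[(ii)] Algebras whose type II$_1$ summand absorbs the hyperfinite II$_1$ factor tensorially (\cite{CES}).
\item[(iii)] Type II$_1$ algebras with separable predual and a Cartan subalgebra (\cite{SS2}).
\item[(iv)] Type II$_1$ factors with Property $\Gamma$ (\cite{CPSS}).
\item[(v)] Type II$_1$ algebras with separable predual and Property $\Gamma$ (\cite{QS}).
\item[(vi)] All von Neumann algebras, in a recent preprint of OpenAI (\cite{OA}).
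\end{enumerate}

Our purpose is to give a short proof of (v), the main theorem of Qian and Shen. Here Property $\Gamma$ means that, for every $n$, the identity is a sum of $n$ equivalent projections which almost commute with a prescribed finite set (Definition \ref{gamma}). The center is arbitrary.

\medskip
\noindent Theorem \ref{main}. \emph{Let $\M$ be a type II$_1$ von Neumann algebra with separable predual and Property $\Gamma$. Then $H^k(\M,\M)=0$ for every $k\ge2$.}
\medskip

The proofs in \cite{CPSS} and \cite{QS} rest on four ingredients: a hyperfinite subfactor whose relative commutant is the center, a multilinear Grothendieck inequality, joint continuity of separately normal maps, and the Christensen--Sinclair vanishing theorem for completely bounded cohomology. The center is handled in \cite{QS} by direct integrals and measurable selection. The proof of the stronger result (vi) uses Popa's free independence theorem, direct integrals, a specially constructed random walk, and a rigidity theorem applied in an iterated ultrapower.

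We need none of these tools. Like the earlier proofs, ours starts from the Johnson--Kadison--Ringrose reduction. Apart from this and basic von Neumann algebra theory, it uses only the two textbook facts in Section 2.2. The main observation is that complete boundedness of a separately normal map can be tested on a dense $*$-subalgebra, and that this subalgebra can be chosen so that the projections coming from Property $\Gamma$ commute \emph{exactly} with the elements being tested. There are then no error terms to estimate. This also replaces the bound $\|\phi\|_{cb}\le2^k\|\phi\|$ of \cite[Theorem 6.3]{QS} by $\|\phi\|_{cb}=\|\phi\|$, for our choice of hyperfinite subalgebra.

Several ideas are borrowed. Placing almost central projections in a hyperfinite subalgebra is the strategy of \cite{CPSS}, and Lemma \ref{half} is an elementary substitute for \cite[Lemma 4.1]{QS}. The dense subalgebra is modeled on Popa's description of Property $\Gamma$ by a decreasing sequence of abelian subalgebras (see \cite[Proposition 7]{Oz} and \cite[Theorem 3.1]{HU}). The rows of matrix units in Lemma \ref{exact} were used for linear maps by Christensen \cite[proof of Theorem 3.1]{Ch}, following Pisier \cite{Pi}. That complete boundedness in the last variable suffices for a primitive is due to Sinclair and Smith \cite{SS2}. Lemma \ref{average} is a version, for finite algebras, of the projection theorem of Christensen and Sinclair \cite{CS}. Our proof of it combines Haagerup's passage from completely bounded maps to Herz--Schur multipliers \cite{Ha} with the weak almost periodicity of these multipliers \cite{Xu}. For other uses of the invariant mean on a unitary group, see \cite{Jo}.

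Section 2 states the results that we quote. In Section 3 we move almost central projections into the commutant of a matrix algebra. In Section 4 we construct the hyperfinite subalgebra and the dense subalgebra. Section 5 proves complete boundedness, and Section 6 constructs the primitive.

\section{Preliminaries}

Throughout, $\M$ is a type II$_1$ von Neumann algebra with identity $I$ and separable predual $\M_\sharp$. Subalgebras contain $I$, and systems of matrix units $\{e_{ij}\}$ satisfy $\sum_ie_{ii}=I$. We fix a faithful normal tracial state $\tau$ and write $\|a\|_2=\tau(a^*a)^{1/2}$ and $[a,b]=ab-ba$.

The functionals $\tau(b\,\cdot)$, $b\in\M$, are norm dense in $\M_\sharp$. Thus, on bounded sets, $2$-norm convergence implies weak-$*$ convergence. The $2$-norm is weak-$*$ lower semicontinuous, and the unit ball of $\M$ is $2$-norm separable. We refer to \cite{KR} for such basic facts and for the comparison theory of projections.

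\subsection{Hochschild cohomology}
The coboundary of a bounded $k$-linear map $\phi:\M^k\to\M$ is
\begin{align*}
\partial\phi(a_1,\dots,a_{k+1})={}&a_1\phi(a_2,\dots,a_{k+1})\\
&+\sum_{i=1}^k(-1)^i\phi(a_1,\dots,a_ia_{i+1},\dots,a_{k+1})\\
&+(-1)^{k+1}\phi(a_1,\dots,a_k)a_{k+1}.
\end{align*}
We call $\phi$ a cocycle if $\partial\phi=0$. The group $H^k(\M,\M)$ is the space of bounded $k$-linear cocycles modulo the coboundaries of bounded $(k-1)$-linear maps.

The map $\phi$ is \emph{separately normal} if it is weak-$*$ continuous in each variable. It is \emph{$\R$-multimodular}, for a subalgebra $\R$, if
\begin{align*}
\phi(ra_1,\dots,a_k)&=r\phi(a_1,\dots,a_k),\\
\phi(\dots,a_ir,a_{i+1},\dots)&=\phi(\dots,a_i,ra_{i+1},\dots)\qquad(1\le i<k),\\
\phi(a_1,\dots,a_kr)&=\phi(a_1,\dots,a_k)r
\end{align*}
for all $r\in\R$ and $a_1,\dots,a_k\in\M$. The following reduction holds for every von Neumann algebra.

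\begin{lemma}[{\cite{JKR}; see \cite[Theorem 3.1.1]{SS}}]\label{jkr}
Let $\R\subseteq\M$ be a hyperfinite von Neumann subalgebra, that is, one generated by an increasing sequence of finite dimensional $*$-subalgebras. Then every class in $H^k(\M,\M)$ contains a separately normal $\R$-multimodular cocycle.
\end{lemma}

\subsection{Completely bounded maps and invariant means}
For matrices $X_s=(x^{(s)}_{ij})\in M_n(\M)$, let $\phi^{(n)}(X_1,\dots,X_k)$ be the matrix with $(i,j)$ entry
\[
\sum_{j_1,\dots,j_{k-1}=1}^n\phi\bigl(x^{(1)}_{ij_1},x^{(2)}_{j_1j_2},\dots,x^{(k)}_{j_{k-1}j}\bigr).
\]
The norms $\|\phi^{(n)}\|$ are nondecreasing in $n$. Their supremum is denoted by $\|\phi\|_{cb}$, and $\phi$ is \emph{completely bounded} if it is finite. We need the factorization theorem of Wittstock, Haagerup and Paulsen, for linear maps only.

\begin{lemma}[{\cite[Theorem 8.4]{Pa}}]\label{factor}
If $T:\M\to B(H)$ is a completely bounded linear map, then there are a $*$-representation $\pi$ of $\M$ on a Hilbert space $K$ and bounded operators $V_1,V_2:H\to K$ such that $T(x)=V_1^*\pi(x)V_2$ for all $x\in\M$.
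\end{lemma}

Let $G$ be any group, with the discrete topology. A function $f\in\ell^\infty(G)$ is \emph{weakly almost periodic} if its translates $v\mapsto f(vu)$, $u\in G$, form a relatively weakly compact subset of $\ell^\infty(G)$. These functions form a closed subspace $WAP(G)$ which contains the constants and is invariant under left and right translations.

\begin{lemma}[{Ryll-Nardzewski; see \cite[\S3.1]{Gr}}]\label{mean}
There is a linear functional $\mathfrak m$ on $WAP(G)$, invariant under left and right translations, with $\|\mathfrak m\|=\mathfrak m(1)=1$.
\end{lemma}

\section{Property $\Gamma$ and relative commutants of matrix algebras}

\begin{definition}[{\cite[Definition 3.1]{QS}}]\label{gamma}
The algebra $\M$ has Property $\Gamma$ if, for every finite set $F\subseteq\M$ and every $n\in\mathbb N$, there is a net of $n$-tuples $(p_{1\lambda},\dots,p_{n\lambda})$ of mutually orthogonal equivalent projections in $\M$ with sum $I$ such that $[p_{i\lambda},a]^*[p_{i\lambda},a]\to0$ in the weak-$*$ topology for all $a\in F$ and $1\le i\le n$.
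\end{definition}

Say that a projection $p$ \emph{halves} a von Neumann algebra $\N$ if $p\in\N$ and $p\sim I-p$ in $\N$. Taking $n=2$ and applying $\tau$ gives the only consequence of Property $\Gamma$ that we use:
\begin{enumerate}
\item[$(*)$] For every finite set $F\subseteq\M$ and $\delta>0$, there is a projection $p$ halving $\M$ such that $\|[p,a]\|_2<\delta$ for all $a\in F$.
\end{enumerate}

\begin{lemma}\label{half}
Suppose $\M$ satisfies $(*)$. Let $\B\cong M_d(\mathbb C)$ be a $*$-subalgebra of $\M$ and let $\N=\B'\cap\M$. For every finite set $F$ of contractions in $\M$ and every $\epsilon>0$, there is a projection $r$ halving $\N$ such that $\|[r,a]\|_2<\epsilon$ for all $a\in F$.
\end{lemma}

\begin{proof}
Since $\M\cong\B\otimes\N$, the algebra $\N$ is of type II$_1$ and has the same center as $\M$. Let $G$ be the finite group of signed permutation matrices in $\B$; it spans $\B$. Given $\delta>0$, apply $(*)$ to $F\cup G$ to obtain $p$. Then
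\[
h=\frac1{|G|}\sum_{g\in G}gpg^*
\]
is a positive contraction in $\N$, and $\|h-p\|_2<\delta$. Let $q\in\N$ be the spectral projection of $h$ for $[\frac12,1]$. Among all projections $e\in\M$, the quantity $\|h-e\|_2^2=\tau(h^2)+\tau((I-2h)e)$ is smallest at $e=q$. Hence $\|h-q\|_2<\delta$ and $\|p-q\|_2<2\delta$.

Being of type II$_1$, $\N$ is halved by some projection $r$. The comparison theorem gives a central projection $z$ such that $zq\precsim zr$ and $(I-z)r\precsim(I-z)q$ in $\N$. Equivalent projections in a finite algebra are unitarily conjugate. So, after conjugating $r$ by a unitary in $\N$, we may assume that
\[
zq\le zr,\qquad (I-z)r\le(I-z)q.
\]
Then $(r-q)^2=c(r-q)$, where $c=2z-I$. Since $c$ is central in $\M$, the functional $\tau(c\,\cdot)$ is tracial, so $\tau(cr)=\frac12\tau(c)=\tau(cp)$. Therefore
\[
\|r-q\|_2^2=\tau(c(r-q))=\tau(c(p-q))\le\|p-q\|_2<2\delta.
\]
For $a\in F$ we obtain
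\[
\|[r,a]\|_2\le\|[p,a]\|_2+2\|r-p\|_2<5\delta+2\sqrt{2\delta},
\]
which is less than $\epsilon$ when $\delta$ is small.
\end{proof}

\section{A hyperfinite subalgebra and exact commutation}

\begin{proposition}\label{dense}
Suppose $\M$ satisfies $(*)$. Then there are a hyperfinite von Neumann subalgebra $\R$ and a weak-$*$ dense $*$-subalgebra $\A$ of $\M$ with the following property. For every finite set $F\subseteq\A$ and every $m\in\mathbb N$, there is a system of matrix units $\{e_{ij}\}_{i,j=1}^{2^m}$ in $\R$ whose diagonal projections $e_{ii}$ commute with $F$.
\end{proposition}

\begin{proof}
Let $\{a_j\}_{j\ge1}$ be $2$-norm dense in the unit ball of $\M$. We choose mutually commuting $*$-subalgebras $\B_1,\B_2,\dots$, each isomorphic to $M_2(\mathbb C)$, such that the diagonal projections $r_t$ and $I-r_t$ of $\B_t$ satisfy
\begin{equation}\label{summable}
\|[r_t,a_j]\|_2<2^{-t}\qquad(j\le t).
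\end{equation}
At step $t$, apply Lemma \ref{half} to the full matrix algebra $\B$ generated by $\B_1,\dots,\B_{t-1}$ (with $\B=\mathbb CI$ if $t=1$). This gives $r_t$, and we let $\B_t$ be generated by a partial isometry in $\B'\cap\M$ from $r_t$ to $I-r_t$.

Let $\R$ be the von Neumann algebra generated by all the $\B_t$. It is hyperfinite. Put
\[
\A_t=\{r_s:s>t\}'\cap\M,\qquad \A=\bigcup_{t\ge1}\A_t.
\]
The algebras $\A_t$ increase, so $\A$ is a $*$-algebra and each finite set $F\subseteq\A$ lies in some $\A_t$. The standard matrix units of $\B_{t+1}\otimes\dots\otimes\B_{t+m}\subseteq\R$ then have the required property, since the diagonal ones are products of projections $r_s$ and $I-r_s$ with $s>t$.

It remains to prove density. The maps
\[
E_s(x)=r_sxr_s+(I-r_s)x(I-r_s)
\]
commute with one another, are contractive for both $\|\cdot\|$ and $\|\cdot\|_2$, and satisfy $\|x-E_s(x)\|_2=\|[r_s,x]\|_2$. Fix $j\le t$. For $l>t$, the contraction $b_l=E_{t+1}\cdots E_l(a_j)$ commutes with $r_{t+1},\dots,r_l$. By telescoping and \eqref{summable},
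\[
\|a_j-b_l\|_2\le\sum_{s=t+1}^l\|a_j-E_s(a_j)\|_2<2^{-t}.
\]
A weak-$*$ cluster point $b$ of $\{b_l\}$ is thus a contraction in $\A_t$ with $\|a_j-b\|_2\le2^{-t}$. As $t\ge j$ is arbitrary, the unit ball of $\A$ is $2$-norm dense, and hence weak-$*$ dense, in the unit ball of $\M$.
\end{proof}

\section{An inequality for multimodular maps}

\begin{lemma}\label{exact}
Let $\{e_{ij}\}_{i,j=1}^n$ be a system of matrix units in a subalgebra $\R$ of $\M$, and let $\phi:\M^k\to\M$ be bounded, $k$-linear and $\R$-multimodular. If $X_1,\dots,X_k\in M_n(\M)$ are contractions whose entries commute with $e_{11},\dots,e_{nn}$, then
\begin{equation}\label{bound}
\|\phi^{(n)}(X_1,\dots,X_k)\|\le\|\phi\|.
\end{equation}
\end{lemma}

\begin{proof}
Write $Y=\phi^{(n)}(X_1,\dots,X_k)$ and $P_l=\operatorname{diag}(e_{ll},\dots,e_{ll})\in M_n(\R)$. The projection $P_l$ commutes with every $X_s$. By multimodularity it can also be moved between adjacent arguments of $\phi^{(n)}$, and out at either end. Hence
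\[
P_lY=\phi^{(n)}(X_1P_l,\dots,X_kP_l)=YP_l.
\]
Since $P_1,\dots,P_n$ are orthogonal and sum to the identity, it follows that $\|Y\|=\max_l\|P_lYP_l\|$.

Fix $l$ and consider the row $W=(e_{1l},\dots,e_{nl})$. It satisfies $WW^*=I$ and $W^*W=P_l$. For $X=(x_{ij})$ we have $WXW^*=\sum_{i,j}e_{il}x_{ij}e_{lj}\in\M$. Using multimodularity and $e_{lj}e_{il}=\delta_{ij}e_{ll}$, we get
\[
\phi(WX_1W^*,\dots,WX_kW^*)=W\phi^{(n)}(X_1P_l,\dots,X_kP_l)W^*=WYW^*.
\]
The arguments on the left are contractions in $\M$, so $\|WYW^*\|\le\|\phi\|$. Thus $P_lYP_l=W^*(WYW^*)W$ has norm at most $\|\phi\|$.
\end{proof}

\begin{corollary}\label{cb}
Suppose $\M$ satisfies $(*)$, and let $\R$ be as in Proposition \ref{dense}. Every bounded, separately normal, $\R$-multimodular $k$-linear map $\phi:\M^k\to\M$ is completely bounded, with $\|\phi\|_{cb}=\|\phi\|$.
\end{corollary}

\begin{proof}
Let $n=2^m$. By Proposition \ref{dense} and Lemma \ref{exact}, inequality \eqref{bound} holds for all contractions $X_1,\dots,X_k\in M_n(\A)$. By Kaplansky's density theorem, the unit ball of $M_n(\A)$ is weak-$*$ dense in that of $M_n(\M)$. The map $\phi^{(n)}$ is separately normal and closed balls are weak-$*$ closed. So, taking limits in one variable at a time, we obtain \eqref{bound} for all contractions in $M_n(\M)$. Since $m$ is arbitrary, the result follows.
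\end{proof}

\section{Vanishing of the Hochschild cohomology groups}

The main theorem now follows from Lemma \ref{jkr}, Corollary \ref{cb} and the vanishing of completely bounded cohomology \cite[Theorem 4.3.1]{SS}. The trace allows a short direct argument in place of that last result, and we give it here. Let $CB(\M)$ be the space of completely bounded linear maps from $\M$ to $\M$.

\begin{lemma}\label{average}
There is a linear map $\Theta:CB(\M)\to\M$ such that $\Theta(\mathrm{id})=I$ and, for all $T\in CB(\M)$ and $a,b\in\M$,
\[
\|\Theta(T)\|\le\|T\|,\qquad \Theta\bigl(x\mapsto aT(bx)\bigr)=a\,\Theta(T)\,b.
\]
\end{lemma}

\begin{proof}
Let $\U$ be the unitary group of $\M$, with the discrete topology. For $T\in CB(\M)$ and $\omega\in\M_\sharp$, put
\[
f_{T,\omega}(u)=\omega(T(u)u^*)\qquad(u\in\U),
\]
so that $\|f_{T,\omega}\|_\infty\le\|T\|\|\omega\|$. We claim that $f_{T,\omega}\in WAP(\U)$. By density we may assume that $\omega=\tau(b\,\cdot)$ with $b\in\M$. Replacing $T$ by $bT$, we may then assume that $\omega=\tau$.

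Let $\M$ act on $L^2(\M,\tau)$ with trace vector $\xi$, and write $T=V_1^*\pi(\cdot)V_2$ as in Lemma \ref{factor}. For $u,v\in\U$, the trace property gives
\[
f_{T,\tau}(vu)=\tau(v^*T(vu)u^*)=\langle\pi(u)V_2u^*\xi,\ \pi(v)^*V_1v\xi\rangle.
\]
Hence all the translates $v\mapsto f_{T,\tau}(vu)$ lie in the image of the closed ball of radius $\|V_2\|$ under the bounded linear map
\[
S:K\to\ell^\infty(\U),\qquad (S\eta)(v)=\langle\eta,\pi(v)^*V_1v\xi\rangle.
\]
This image is weakly compact because $K$ is a Hilbert space. The claim follows.

With $\mathfrak m$ as in Lemma \ref{mean}, define $\Theta(T)\in\M=(\M_\sharp)^*$ by
\[
\omega(\Theta(T))=\mathfrak m(f_{T,\omega})\qquad(\omega\in\M_\sharp).
\]
Then $\Theta$ is linear, $\|\Theta(T)\|\le\|T\|$ and $\Theta(\mathrm{id})=I$. Since the unitaries span $\M$, it suffices to prove the remaining identity for unitary $b$. Put $T'(x)=aT(bx)$ and $\omega'(x)=\omega(axb)$. Then $f_{T',\omega}(u)=f_{T,\omega'}(bu)$, and left invariance of $\mathfrak m$ gives
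\[
\omega(\Theta(T'))=\omega'(\Theta(T))=\omega(a\Theta(T)b).\qedhere
\]
\end{proof}

\begin{theorem}[{\cite[Theorem 6.4]{QS}}]\label{main}
Let $\M$ be a type II$_1$ von Neumann algebra with separable predual and Property $\Gamma$. Then
\[
H^k(\M,\M)=0\qquad\text{for every }k\ge2.
\]
\end{theorem}

\begin{proof}
Property $\Gamma$ implies $(*)$, so we may take $\R$ from Proposition \ref{dense}. By Lemma \ref{jkr}, it is enough to show that each bounded, separately normal, $\R$-multimodular cocycle $\phi:\M^k\to\M$ is a coboundary.

By Corollary \ref{cb}, $\phi$ is completely bounded. So is each linear map $x\mapsto\phi(a_1,\dots,a_{k-1},x)$, because its $n$-th amplification is
\[
X\mapsto\phi^{(n)}(I_n\otimes a_1,\dots,I_n\otimes a_{k-1},X).
\]
We may therefore define
\[
\psi(a_1,\dots,a_{k-1})=\Theta\bigl(x\mapsto\phi(a_1,\dots,a_{k-1},x)\bigr).
\]
This map is $(k-1)$-linear and $\|\psi\|\le\|\phi\|$. For fixed $a_1,\dots,a_k\in\M$, the equation $\partial\phi(a_1,\dots,a_k,x)=0$ reads
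\begin{align*}
(-1)^k\phi(a_1,\dots,a_k)x={}&a_1\phi(a_2,\dots,a_k,x)\\
&+\sum_{i=1}^{k-1}(-1)^i\phi(a_1,\dots,a_ia_{i+1},\dots,a_k,x)\\
&+(-1)^k\phi(a_1,\dots,a_{k-1},a_kx).
\end{align*}
Every term is a completely bounded linear function of $x$. Applying $\Theta$ and using Lemma \ref{average}, we get
\[
(-1)^k\phi(a_1,\dots,a_k)=\partial\psi(a_1,\dots,a_k).
\]
Thus $\phi$ is the coboundary of $(-1)^k\psi$.
\end{proof}

We also recover the result on tensor products in \cite[Corollary 6.5]{QS}.

\begin{corollary}
Let $\M=\M_1\mathbin{\overline\otimes}\M_2$, where $\M_1$ and $\M_2$ are type II$_1$ von Neumann algebras with separable preduals and $\M_2$ has Property $\Gamma$. Then $H^k(\M,\M)=0$ for every $k\ge2$.
\end{corollary}

\begin{proof}
Give $\M$ a product trace. The algebraic tensor product is $2$-norm dense, so projections $I\otimes p$, with $p$ given by $(*)$ for $\M_2$, show that $\M$ satisfies $(*)$. The proof of Theorem \ref{main} used Property $\Gamma$ only through $(*)$.
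\end{proof}

\end{document}
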